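\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\CCdeg}{CCdeg}
\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GL}{GL}

\title{Coupled Cluster Degrees in Second Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The coupled cluster (CC) degree of a Fock space truncation variety is the number of solutions of its CC equations for a generic Hamiltonian. Sverrisd\'ottir proved that it equals the total degree of the graph of the exponential parametrization when the level set is sum-free. We show that, for every level set, it equals the total degree of the graph of a linear projection, and that all solutions are nondegenerate. We also prove a converse: the exponential graph gives the CC degree for all numbers of electrons and orbitals only if the level set is sum-free. Finally, we compute the two families of CC degrees that were left open. For all spinor varieties the answer is given by a Pfaffian of truncated exponential series, and for all flag truncation varieties by a $d\times d$ determinant.
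\end{abstract}

\section{Introduction}

Coupled cluster theory replaces the electronic Schr\"odinger equation $H\psi=\lambda\psi$ by a smaller system that is no longer linear. For $d$ base electrons in $n$ orbitals one chooses a set $\sigma$ of excitation levels. This determines a projective variety $V_\sigma$ of states $\psi=\exp(T)e_{[d]}$, and a projection $\psi\mapsto\psi_\sigma$ to the reference coordinate and the coordinates with level in $\sigma$. The \emph{CC equations} are
\begin{equation}\label{eq:CC}
(H\psi)_\sigma=\lambda\psi_\sigma,\qquad \psi\in V_\sigma .
\end{equation}
Their number of complex solutions for a generic symmetric matrix $H$ is the \emph{CC degree}, written $\CCdeg_{d,n}(\sigma)$.

Truncation varieties and CC degrees were introduced by Faulstich, Sturmfels and Sverrisd\'ottir \cite{FSS}. For single excitations $V_\sigma$ is the Grassmannian. Borovik, Sturmfels and Sverrisd\'ottir \cite{BSS} showed that its CC degree is the total degree of the graph of its parametrization, and they evaluated this for $d=2$. Sverrisd\'ottir \cite{Sv} extended the theory to Fock space. By \cite[Theorem~6.1]{Sv}, the CC degree is the total degree of the graph $\Gamma_\sigma$ of the exponential map whenever $\sigma$ is \emph{sum-free}. This means that no element of $\sigma$ is a sum of two or more elements of $\sigma$ of which at most one is odd. Only the sufficiency of this condition is proved there, and it excludes standard truncations such as CCSD and CCSDT. It does hold for the flag and spinor varieties. Their CC degrees were computed numerically in small cases, and the general case was posed as a problem in \cite[Section~6]{Sv}.

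The graphs have since been studied through representation theory. Feigin described them by poset polytopes for Grassmannians \cite{Fe1} and for PBW degenerate flag varieties \cite{Fe2}. Feigin and Makhlin \cite{FM} decomposed the coordinate rings of truncated Grassmannians, and of the graph in \cite{BSS}, into Schur modules. Other recent work treats spin-adapted truncations \cite{FS} and CCD for four electrons \cite{FGNP}. To our knowledge, none of these gives the CC degree for general $\sigma$ or settles the problem in \cite{Sv}. Our results are arranged as follows.

Section~\ref{se:graphs} sets up the truncation varieties and attaches to each of them a second graph $X_\sigma$, that of the projection $\psi\mapsto\psi_\sigma$. It equals $\Gamma_\sigma$ exactly when $\sigma$ is sum-free.

In Section~\ref{se:CC} we remove the hypothesis from \cite[Theorem~6.1]{Sv}. Theorem~\ref{thm:all} states that the CC degree is the total degree of $X_\sigma$ for \emph{every} level set. It also shows that all solutions are nondegenerate for a generic symmetric Hamiltonian. This was left open even for the Grassmannian in \cite[Section~2]{BSS}.

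Section~\ref{se:converse} concerns the converse. A truncation such as CCSD is used for all $(d,n)$ at once, and Theorem~\ref{thm:converse} shows that $\Gamma_\sigma$ gives its CC degree for all $(d,n)$ if and only if $\sigma$ is sum-free. For a single pair $(d,n)$ we prove the converse for the classes in Theorem~\ref{thm:strict} and Proposition~\ref{prop:ccsd}. Outside these classes we do not rule out that the two numbers agree at a particular pair $(d,n)$.

Sections~\ref{se:spinor} and~\ref{se:flag} solve the problem from \cite[Section~6]{Sv}. Theorem~\ref{thm:spinor} gives the CC degree of every spinor variety, along with all bidegrees of its graph. Theorem~\ref{thm:flag} gives the CC degree of the flag truncation variety for all $d$ and $n$. Its proof uses equivariant localization to reduce to a toric variety.

In Section~\ref{se:num} we compare both formulas with the numerical results of \cite{Sv}.

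\section{Truncation varieties and their graphs}\label{se:graphs}

We fix $0\le d\le n$ and put $m=n-d$. Let $\theta_1,\dots,\theta_d$ be the annihilation operators of the occupied orbitals, and let $\theta_{d+1},\dots,\theta_n$ be the creation operators of the other orbitals. They span spaces $A\cong\CC^d$ and $B\cong\CC^m$, and they generate the exterior algebra $\cS=\wedge(A\oplus B)$, with basis $\theta_J$ for $J\subseteq[n]$. Acting on the reference state $e_{[d]}$ identifies $\cS$ with the complexified Fock space. This only permutes the basis vectors and changes their signs, so it preserves symmetric matrices. We therefore write states as $\psi=\sum_J\psi_J\theta_J\in\cS$. The reference coordinate is $\psi_\varnothing$.

The \emph{level} of $J$ is the pair $(|J\cap[d]|,|J\setminus[d]|)$. A level $(k,l)$ has \emph{size} $k+l$, and it is even or odd according to its size. The nonzero levels form the \emph{truncation grid} $\cG_{d,n}$. A \emph{level set} is any subset $\sigma\subseteq\cG_{d,n}$, possibly the whole grid. Let $N$ be the number of sets $J$ with level in $\sigma$. The \emph{cluster operator} is the sum $T=\sum_J t_J\theta_J$ over these sets. The \emph{truncation variety} $V_\sigma\subseteq\PP(\cS)$ is the closure of $\{[\exp T]:t\in\CC^N\}$. The vector $\psi_\sigma\in\CC^{N+1}$ consists of $\psi_\varnothing$ and the $\psi_J$ with level in $\sigma$.

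Even elements of $\cS$ are central, and odd elements square to zero. So $\exp T=(1+T_{\rm odd})\prod_{|J|\text{ even}}(1+t_J\theta_J)$, and the coordinates of $\psi=\exp T$ are
\begin{equation}\label{eq:master}
\psi_J=\sum \pm\, t_{J_1}\cdots t_{J_k};
\end{equation}
compare \cite[Section~3]{Sv}. The sum is over the set partitions of $J$ into blocks with levels in $\sigma$, of which at most one is odd. We call $\gamma\in\sigma$ \emph{decomposable} if it is a sum of $k\ge2$ elements of $\sigma$, of which at most one is odd. Thus $\sigma$ is sum-free if it has no decomposable element.

For $J$ with level in $\sigma$, write $c_J=\psi_J(t)$. By \eqref{eq:master}, the map $t\mapsto c$ is a triangular polynomial automorphism of $\CC^N$. Its inverse has the form
\begin{equation}\label{eq:inverse}
t_J=c_J+q_J(c),
\end{equation}
where $q_J$ is a linear combination of products $c_{J_1}\cdots c_{J_k}$ over set partitions of $J$ with $k\ge2$. We have $q_J=0$ if and only if the level of $J$ is indecomposable. The two coordinate systems give two irreducible varieties of dimension $N$ in $\PP^N\times\PP(\cS)$:
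\[
\Gamma_\sigma=\overline{\{([1:t],[\exp T])\}},\qquad
X_\sigma=\overline{\{([1:c],[\exp T])\}}.
\]
They coincide if and only if $\sigma$ is sum-free. We write $(\xi,\psi)$ for the coordinates on $\PP^N\times\PP(\cS)$. Since it is a closed condition,
\begin{equation}\label{eq:parallel}
\psi_\sigma\in\CC\,\xi\quad\text{at every point of }X_\sigma .
\end{equation}

Let $h_1,h_2$ be the hyperplane classes of the two factors. The \emph{bidegrees} and the \emph{total degree} of an $N$-dimensional cycle $Z$ are
\[
\delta_i(Z)=\int_Z h_1^{N-i}h_2^i,\qquad \tdeg(Z)=\sum_{i=0}^N\delta_i(Z).
\]
Every $N$-dimensional subvariety has positive total degree, because its bidegrees are nonnegative and $h_1+h_2$ is ample.

\section{The coupled cluster equations}\label{se:CC}

In \cite{BSS} the CC equations on the Grassmannian are lifted to the graph, where they say that two vectors are linearly dependent. We apply this idea to $X_\sigma$. Stating it in terms of a vector bundle lets us keep $H$ symmetric.

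\begin{theorem}\label{thm:all}
For all $d,n$ and every level set $\sigma\subseteq\cG_{d,n}$,
\[
\CCdeg_{d,n}(\sigma)=\tdeg(X_\sigma).
\]
For a generic symmetric matrix $H$, all solutions of \eqref{eq:CC} are nondegenerate and satisfy $\psi_\varnothing\neq0$.
\end{theorem}

\begin{proof}
Let $\mathcal Q$ be the universal quotient bundle on $\PP^N$, and let $\mathcal E$ be the restriction of $\mathcal Q\boxtimes\mathcal O(1)$ to $X_\sigma$. It has rank $N$. Each symmetric matrix $H$ defines a section
\[
f_H(\xi,\psi)=(H\psi)_\sigma \bmod \xi
\]
of $\mathcal E$. These sections generate every fiber. Indeed, given $\psi\ne0$ and any vector $v$, choose $\eta$ with $\eta^\top\psi=1$. Then the symmetric matrix $H=v\eta^\top+\eta v^\top-(v^\top\psi)\eta\eta^\top$ satisfies $H\psi=v$.

It follows that $\{(p,H):f_H(p)=0\}$ is a vector bundle over $X_\sigma$, and that its dimension equals that of the space of symmetric matrices. Let $X^\circ\cong\CC^N$ be the open subset of $X_\sigma$ where $\xi_\varnothing\neq0$. On it $\psi_\varnothing\ne0$. The part of the incidence variety over $X_\sigma\setminus X^\circ$ has smaller dimension, and the part over $X^\circ$ is smooth. By generic smoothness, for generic $H$ the section $f_H$ has finitely many zeros, all simple and all in $X^\circ$. By \cite[Proposition~14.1]{Fu} their number is
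\[
\int_{X_\sigma}c_N(\mathcal E)=\sum_{i=0}^N\int_{X_\sigma}c_{N-i}(\mathcal Q)\,h_2^i=\sum_{i=0}^N\int_{X_\sigma}h_1^{N-i}h_2^i=\tdeg(X_\sigma).
\]

On $X^\circ$, the equation $f_H=0$ is the system \eqref{eq:CC} after eliminating $\lambda=(H\psi)_\varnothing/\psi_\varnothing$. So the zeros of $f_H$ give distinct nondegenerate solutions. Conversely, let $\psi\in V_\sigma$ be any solution, and choose a point $(\xi,\psi)\in X_\sigma$ above it. By \eqref{eq:parallel} we have $(H\psi)_\sigma=\lambda\psi_\sigma\in\CC\,\xi$. Hence $(\xi,\psi)$ is one of the zeros already counted.
\end{proof}

If $\sigma$ is sum-free, then $X_\sigma=\Gamma_\sigma$ and we recover \cite[Theorem~6.1]{Sv}.

\section{Sum-free level sets}\label{se:converse}

We now compare the two graphs when $\sigma$ has a decomposable element.

\begin{example}[$d=2$, $n=4$]
Let $\sigma=\{(1,1),(2,2)\}$. Then $V_\sigma=\PP^5$, and $X_\sigma$ is the diagonal, of total degree $6$. The exponential map adds a $2\times2$ determinant to the last coordinate. Its graph has bidegrees $1,2,2,2,2,1$, so $\tdeg(\Gamma_\sigma)=10$.
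\end{example}

We call $\sigma$ \emph{absorbing} if $\gamma+\gamma'\in\sigma$ whenever $\gamma\in\sigma$ is decomposable, $\gamma'\in\sigma$, the two are not both odd, and $\gamma+\gamma'\in\cG_{d,n}$. Note that $\gamma+\gamma'$ is then decomposable too.

\begin{theorem}\label{thm:strict}
If $\sigma\subseteq\cG_{d,n}$ is absorbing and not sum-free, then $\CCdeg_{d,n}(\sigma)<\tdeg(\Gamma_\sigma)$.
\end{theorem}

\begin{proof}
Suppose a term of \eqref{eq:master} has a block of decomposable level. Adding the other blocks one at a time shows that the level of $J$ lies in $\sigma$. Hence the coordinates $\psi_J$ with level outside $\sigma$ depend only on the variables $t_I=c_I$ of indecomposable level.

Put $w_J=|J|^2$ if the level of $J$ is a decomposable element of $\sigma$, and $w_J=0$ otherwise. Let $\varphi_\epsilon$ be the automorphism of $\PP^N\times\PP(\cS)$ that multiplies $\xi_J$ and $\psi_J$ by $\epsilon^{w_J}$. Write $\psi(c)$ for the state with coordinates $c$. Applying $\varphi_\epsilon$ to the point of $\Gamma_\sigma$ with coordinates $\epsilon^{-w}c=(\epsilon^{-w_J}c_J)_J$ gives the point
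\[
\xi_\varnothing=1,\qquad \xi_J=c_J+\epsilon^{w_J}q_J(\epsilon^{-w}c),\qquad \psi=\psi(c).
\]
Here we used \eqref{eq:inverse} and the first paragraph. Since $|J|^2>\sum_i|J_i|^2$ for a partition into $k\ge2$ blocks, we have $\xi_J\to c_J$ as $\epsilon\to0$. So the flat limit $Z$ of $\varphi_\epsilon(\Gamma_\sigma)$ contains $X_\sigma$. The scheme $Z$ has pure dimension $N$, and $\tdeg(Z)=\tdeg(\Gamma_\sigma)$. By Theorem~\ref{thm:all}, it suffices to find one point of $Z$ outside $X_\sigma$. Such a point lies on a further component, which has positive total degree.

Choose $J$ of decomposable level. By repeated splitting we obtain a partition $J_1,\dots,J_k$ of $J$, with $k\ge2$, whose levels are indecomposable elements of $\sigma$, at most one of them odd. For $T=x(\theta_{J_1}+\dots+\theta_{J_k})$ we have $\exp T=\prod_i(1+x\theta_{J_i})$. Letting $x\to\infty$ gives
\begin{equation}\label{eq:point}
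p=\bigl([\,0:\theta_{J_1}+\dots+\theta_{J_k}],\,[\theta_J]\bigr)\in\Gamma_\sigma .
\end{equation}
This point is fixed by $\varphi_\epsilon$, so it lies in $Z$. It violates \eqref{eq:parallel}, so it does not lie in $X_\sigma$.
\end{proof}

Any set $\sigma\subseteq\mathbb N^2\setminus\{(0,0)\}$ defines a truncation for every $(d,n)$, namely $\sigma_{d,n}=\sigma\cap\cG_{d,n}$.

\begin{theorem}\label{thm:converse}
The equality $\CCdeg_{d,n}(\sigma_{d,n})=\tdeg(\Gamma_{\sigma_{d,n}})$ holds for all $0\le d\le n$ if and only if $\sigma$ is sum-free. If $(k,l)\in\sigma$ is a decomposable element of smallest size, then the left side is strictly smaller for $(d,n)=(k,k+l)$.
\end{theorem}

\begin{proof}
If $\sigma$ is sum-free, then so is each $\sigma_{d,n}$, and Theorem~\ref{thm:all} gives equality. Otherwise take $(k,l)$ as in the statement. Its summands lie in $\cG_{k,k+l}$, so it is decomposable in $\sigma_{k,k+l}$, and by minimality no other element is. It is the top corner of this grid, so $\sigma_{k,k+l}$ is absorbing. Now apply Theorem~\ref{thm:strict}.
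\end{proof}

The first standard truncation that is not absorbing is CCSD for three electrons. It needs a different degeneration.

\begin{proposition}\label{prop:ccsd}
For $d=3$, $n\ge5$ and $\sigma=\{(1,1),(2,2)\}$ we have $\CCdeg_{3,n}(\sigma)<\tdeg(\Gamma_\sigma)$.
\end{proposition}

\begin{proof}
Write $T=T_1+T_2$ by level, and put $S=T_2+sT_1^2/2$ for $s\in\CC$. Then
\[
\exp T=1+T_1+\Bigl(S+\tfrac{1-s}{2}\,T_1^2\Bigr)+\Bigl(T_1S+\tfrac{1-3s}{6}\,T_1^3\Bigr).
\]
Let $\mathcal Z\subseteq\CC\times\PP^N\times\PP(\cS)$ be the closure of the set of points $(s,[1:T_1:S],[\exp T])$. It is flat over $\CC$, so all fibers $\mathcal Z_s$ have pure dimension $N$ and the same total degree.

We claim that $\mathcal Z_0=\Gamma_\sigma$ as cycles. The chart $\xi_\varnothing\ne0$ of $\mathcal Z$ is $\CC\times\CC^N$, so $\Gamma_\sigma$ occurs with multiplicity one. Any point of $\mathcal Z_0$ is the limit of a sequence of points as above, with $s\to0$. Fix a norm on $\cS$ and put $\rho=\max(1,\|T_1\|,\|S\|)$. After passing to a subsequence, $\|T_1^2\|/\rho$ is bounded or tends to infinity. In the first case $T_2=S+o(\rho)$, so the points of $\Gamma_\sigma$ given by $T$ have the same limit. In the second case put $T'=T_1+S/(1-3s)$. The level $(2,2)$ parts of $\exp T'$ and $\exp T$ both equal $T_1^2/2+o(\|T_1^2\|)$. Their level $(3,3)$ parts differ by the factor $1-3s$. So the points of $\Gamma_\sigma$ given by $T'$ have the same limit. This proves the claim.

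The fiber $\mathcal Z_1$ contains $X_\sigma$. Take disjoint sets $J_1,J_2$ of level $(1,1)$, let $T_1=x(\theta_{J_1}+\theta_{J_2})$ and $S=0$, and let $x\to\infty$. This shows that the point \eqref{eq:point} lies in $\mathcal Z_s$ for all $s\neq1$, and hence also in $\mathcal Z_1$. Therefore $\tdeg(\Gamma_\sigma)=\tdeg(\mathcal Z_1)>\tdeg(X_\sigma)$.
\end{proof}

\begin{corollary}
Fix $(d,n)$. Suppose that $V_\sigma$ is linear, or that $n\le4$, or that $d\le3$ and $\sigma$ lies on the diagonal of the grid. Then $\CCdeg_{d,n}(\sigma)=\tdeg(\Gamma_\sigma)$ if and only if $\sigma$ is sum-free.
\end{corollary}

\begin{proof}
If $V_\sigma$ is linear, then $\sigma$ contains every sum of two of its elements, not both odd, that lies in the grid \cite[Theorem~4.4]{Sv}. So $\sigma$ is absorbing. A decomposable element has size at least $3$, so the sums in the definition of an absorbing set have size at least $5$. Hence every level set is absorbing when $n\le4$. On the diagonal with $d\le3$, the only level set that can fail to be absorbing is the one in Proposition~\ref{prop:ccsd}.
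\end{proof}

\section{Spinor varieties}\label{se:spinor}

In this section $n\ge2$, and $\sigma$ is the set of all levels of size $2$. The amplitudes form a skew-symmetric $n\times n$ matrix $t$, so $N=\binom n2$. The nonzero coordinates of $\exp T$ are the principal Pfaffians of $t$, and $V_\sigma$ is the spinor variety \cite[Section~5]{Sv}. We write $n=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$, and we use the notation
\[
\exp_k(a)=1+a+\dots+\frac{a^k}{k!},\qquad x_+=\max(x,0).
\]
Let $G(a)$ be the skew-symmetric $2r\times2r$ matrix with entries
\[
G_{ij}(a)=\frac{j-i}{j+i}\binom{i+j}{i}\exp_{i+j}(a),\qquad \varepsilon\le i<j\le n-1 .
\]

\begin{example}[$n=4$]
Here $V_\sigma$ is a quadric of dimension $6$. We find
\[
\Pf G=2\exp_1\exp_5-2\exp_2\exp_4+\exp_3^2=1+2\sum_{i=1}^6\frac{a^i}{i!}.
\]
The coefficients $1,2,2,2,2,2,2$ are the bidegrees of the graph, and their sum $13$ is the CC degree.
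\end{example}

\begin{theorem}\label{thm:spinor}
The bidegrees of the graph of the spinor variety are given by $\sum_{i}\delta_i(\Gamma_\sigma)\,a^i/i!=\Pf G(a)$. Its CC degree is
\[
\CCdeg_{d,n}(\sigma)=\int_0^\infty e^{-a}\,\Pf G(a)\,da .
\]
\end{theorem}

The proof starts from the skew-symmetric analogue of the decomposition in \cite[Section~3]{FM}. We then integrate the Weyl dimension polynomial, as in the degree formulas of Kazarnovskii \cite{Ka} and Brion \cite{Br89}.

\begin{proof}
Let $L\subseteq\CC[t]$ be the span of $1$ and the $t_{ij}$. Let $E$ be the span of all principal Pfaffians, including $1$. The bihomogeneous coordinate ring of $\Gamma_\sigma$ has graded pieces $L^bE^a$. For large $a,b$, the dimension of $L^bE^a$ is a polynomial with leading form
\[
\nu(a,b)=\sum_{i=0}^N\delta_i\,\frac{a^i\,b^{N-i}}{i!\,(N-i)!}.
\]

We use the following results of Abeasis and Del Fra \cite{AD}. As a $\GL_n$-module, $\CC[t]=\bigoplus_\mu M_\mu$, where $\mu$ runs over the partitions with at most $r$ parts and $M_\mu$ is the Schur module of shape $(\mu_1,\mu_1,\dots,\mu_r,\mu_r)$. The highest weight vector of $M_\mu$ is a product of $\mu_1$ principal Pfaffians. The ideal generated by $M_\mu$ is the sum of all $M_{\mu'}$ with $\mu'\supseteq\mu$.

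The $\GL_n$-module $E^a$ thus contains $M_\mu$ when $\mu_1\le a$. It contains no other $M_\mu$, because all entries of its weights are at most $a$. The space $L^b$ consists of the polynomials of degree at most $b$, so multiplying by it adds up to $b$ boxes in all possible ways. Hence
\[
L^bE^a=\bigoplus_{\mu\,:\,\sum_i(\mu_i-a)_+\le b}M_\mu .
\]
By the Weyl dimension formula, $\dim M_\mu$ is a polynomial in $\mu$ of degree $N-r$. Its leading form is a positive multiple of
\[
D(\mu)=\prod_{i<j}(\mu_i-\mu_j)^4\prod_i\mu_i^{2\varepsilon}.
\]
Passing from Riemann sums to an integral, and using the symmetry of $D$, we get
\[
\nu(a,b)=\kappa\int_{\{\mu\in\RR_{\ge0}^r\,:\,\sum_i(\mu_i-a)_+\le b\}}D(\mu)\,d\mu ,
\]
where $\kappa>0$ depends only on $n$. By homogeneity and continuity this holds for all real $a,b>0$. We multiply by $e^{-b}$ and integrate over $b$, which separates the variables $\mu_i$:
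\begin{equation}\label{eq:laplace}
\sum_{i=0}^N\delta_i\frac{a^i}{i!}=\kappa\int_{\RR_{\ge0}^r}D(\mu)\prod_{k=1}^re^{-(\mu_k-a)_+}\,d\mu .
\end{equation}

The polynomial $D$ is the confluent Vandermonde determinant with the $2r$ columns $(\mu_k^i)_i$ and $(i\mu_k^{i-1})_i$, where $\varepsilon\le i\le n-1$. De Bruijn's formula \cite{dB} says that the integral of a determinant with column pairs $(f_i(\mu_k))_i,(g_i(\mu_k))_i$, against the $r$-fold product of a measure, is $r!\,\Pf\bigl(\int f_ig_j-f_jg_i\bigr)$. In our case the entries for $i<j$ are
\[
(j-i)\int_0^\infty x^{i+j-1}e^{-(x-a)_+}dx=(j-i)\,(i+j-1)!\,\exp_{i+j}(a)=i!\,j!\,G_{ij}(a).
\]
So \eqref{eq:laplace} is a constant multiple of $\Pf G(a)$.

Since $\delta_0=1$, it remains to show that $\Pf G(0)=1$. Extend $G$ to all indices $i,j\ge0$, and put $\tilde x=x/(1-x)$ and $\tilde y=y/(1-y)$. Then
\[
\sum_{i,j\ge0}G_{ij}(0)\,x^iy^j=\frac{y-x}{1-x-y}=\frac{\tilde y-\tilde x}{1-\tilde x\tilde y}=\sum_{k\ge0}\bigl(\tilde x^k\tilde y^{k+1}-\tilde x^{k+1}\tilde y^k\bigr).
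\]
The change from the powers of $x$ to those of $\tilde x$ is unitriangular and fixes $x^0$. So, for either value of $\varepsilon$, the matrix $G(0)$ is congruent by a unitriangular matrix to the tridiagonal skew-symmetric matrix with ones above the diagonal. That matrix has Pfaffian $1$. This proves the first formula. The second follows from Theorem~\ref{thm:all}, since $\sigma$ is sum-free and $\int_0^\infty e^{-a}a^i\,da=i!$.
\end{proof}

\section{Flag varieties}\label{se:flag}

Now let $\sigma=\{(1,0),(1,1),(0,1)\}$. The variety $V_\sigma$ has dimension $N=dm+n$. It is the projectivized multicone over $\mathcal{F}l(d-1,d,d+1,n)$, and it is called the flag variety in \cite[Section~5]{Sv}. Exchanging $A$ and $B$ if necessary, we assume $1\le d\le m$.

Let $a$ and $z$ be variables. We put $g(x)=e^{ax}(1-zx)/(1+zx)$ and
\begin{equation}\label{eq:K}
K(x,y)=\frac{z^2}{x+y}\left(\frac{g(x)g(y)}{1-x-y}-1\right)+\frac{(1+z)\,g(x)g(y)}{(1-x)(1-y)(1-x-y)} .
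\end{equation}
Since $g(x)g(-x)=1$, this is a power series $\sum_{i,j}K_{ij}x^iy^j$ with coefficients $K_{ij}\in\mathbb Q[a,z]$. We define a linear functional $\Lambda$ on $\mathbb Q[a,z]$ by
\[
\Lambda(a^iz^l)=\int_0^\infty e^{-a}a^i\exp_l(a)\,da=i!\binom{i+l+1}{l}.
\]

\begin{example}[$d=1$, $n=2$]
We have $K_{00}=1+z+z^2+az^2-2z^3$, so $\Lambda(K_{00})=1+2+3+6-8=4$. This is the CC degree of $V_\sigma=\PP^3$.
\end{example}

\begin{theorem}\label{thm:flag}
For $d\ge1$ and $n\ge2d$, the CC degree of the flag truncation variety is
\[
\CCdeg_{d,n}(\sigma)=\Lambda\Bigl(z^{\,n-2d}\,\det\bigl(K_{i,\;n-2d+j}\bigr)_{0\le i,j\le d-1}\Bigr).
\]
\end{theorem}

The proof needs two lemmas. Write $T=M+\alpha+\beta$ with $M\in A\otimes B$, $\alpha\in A$ and $\beta\in B$. Then $\exp T=(1+\alpha+\beta)\exp M$. The total degree of $\Gamma_\sigma$ is the degree of its projectivized affine cone $\cC\subseteq\PP(\CC^{N+1}\oplus\cS)$; see \cite[Section~6]{Sv}. This is the closure of the set of points
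\begin{equation}\label{eq:cone}
\bigl[\ \tau\cdot(\zeta,\,\zeta M,\,\alpha,\,\beta)\ :\ (\zeta+\alpha+\beta)\exp M\ \bigr],\qquad \tau,\zeta\in\CC^*.
\end{equation}
For fixed $(M,\tau)$, the vector in \eqref{eq:cone} is an injective linear function of $(\zeta,\alpha,\beta)\in\CC^{n+1}$. We denote the image of this linear map by $W(M,\tau)$. Let $\cC_0\subseteq\cC$ be the closure of the points \eqref{eq:cone} for which $M=\sum_{i=1}^dt_i\theta_i\theta_{d+i}$ is diagonal.

The diagonal torus of $\GL(A)\times\GL(B)$ acts on $\cC$ and $\cC_0$. The coordinates $\alpha_i$, $\beta_j$ and $M_{ij}$ have weights $x_i$, $y_j$ and $x_i+y_j$. For an invariant projective variety $Z$ with equivariant hyperplane class $h$, put
\[
I(Z)=\sum_{k\ge0}\int_Zh^k\ \in\ \mathbb Q[[x,y]].
\]
The constant term of $I(Z)$ is $\deg Z$. We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and we let $S_m$ permute the $y_j$. The subgroup $S_{m-d}$ permutes $y_{d+1},\dots,y_m$.

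The first lemma reduces $\cC$ to $\cC_0$. The idea of restricting from a group compactification to the closure of a maximal torus comes from work of Littelmann and Procesi and of Brion; see \cite{Br98,BJ}.

\begin{lemma}\label{lem:ab}
Let $\Omega=\Delta(x)\prod_{i\le d,\ i<j\le m}(y_i-y_j)$. Then
\[
I(\cC)=\sum_{\pi\in S_m/S_{m-d}}\pi\left(\frac{I(\cC_0)}{\Omega}\right).
\]
\end{lemma}

\begin{proof}
We add to the torus a factor $\CC^*$ that scales $\tau$ and the summand $\CC^{N+1}$. We prove the identity for this larger torus, and then set the new weight to zero.

Let $B_0\subseteq B$ be the span of $\theta_{d+1},\dots,\theta_{2d}$, and let $P\subseteq\GL(B)$ be its stabilizer. The pairs $(M,\tau)$ with $M\in A\otimes B_0$ of rank $d$ form the group $\mathbf G=\GL_d\times\CC^*$. On it, $\GL(A)\times P\times\CC^*$ acts through the left and right translations. The map $(M,\tau)\mapsto W(M,\tau)$ is an equivariant morphism from $\mathbf G$ to a Grassmannian. Take the closure of its graph over any projective equivariant compactification of $\mathbf G$. This closure is dominated by a smooth projective toroidal compactification $Y$ of $\mathbf G$ \cite[Section~6.2]{BK}. So the morphism extends to $Y$, and it remains equivariant by density. It therefore extends to $\mathcal Y=\GL(B)\times^PY$, which is a bundle over $\operatorname{Gr}(d,B)$ with fiber $Y$.

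Let $\mathcal W$ be the pullback of the tautological bundle to $\mathcal Y$, and let $Y_0\subseteq Y$ be the closure of the diagonal torus of $\mathbf G$. A point \eqref{eq:cone} determines $M$, $\tau$ and $[\zeta:\alpha:\beta]$. Hence $\PP(\mathcal W)\to\cC$ and $\PP(\mathcal W|_{Y_0})\to\cC_0$ are birational. Pushing forward gives
\[
I(\cC)=\int_{\mathcal Y}c(\mathcal W)^{-1},\qquad I(\cC_0)=\int_{Y_0}c(\mathcal W)^{-1}.
\]

We use the structure of smooth toroidal compactifications \cite[Propositions~A1 and~A2]{Br98}, \cite[Section~6.2]{BK}. The variety $Y_0$ is smooth. All torus fixed points of $Y$ lie in the closed orbits, and each closed orbit is a product of two complete flag varieties of $\GL_d$. Each closed orbit has a base point $o\in Y_0$. Its fixed points are the distinct points $(\pi_1,\pi_2)\cdot o$ with $\pi_1,\pi_2\in S_d$, and those in $Y_0$ are the ones with $\pi_1=\pi_2$. Finally, the Gauss decomposition of $M$ extends to an isomorphism between a neighborhood of $o$ in $Y$ and the product of the lower and upper unitriangular groups with a neighborhood of $o$ in $Y_0$.

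Consequently, every fixed point of $\mathcal Y$ is $\pi\cdot o'$ for a unique fixed point $o'$ of $Y_0$ and a unique coset $\pi\in S_m/S_{m-d}$. The normal space to $Y_0$ in $\mathcal Y$ at $o$ has the weights $x_i-x_j$ and $y_i-y_j$ for $i<j\le d$, from the two unitriangular groups. It also has the weights $y_i-y_j$ for $i\le d<j$, from $\operatorname{Gr}(d,B)$. The product of all these weights is $\Omega$. It is unchanged when one permutation in $S_d$ is applied to both $x$ and $y$, so it is the Euler class of the normal space at every fixed point of $Y_0$.

We now apply the Atiyah--Bott localization formula to $\mathcal Y$ and to $Y_0$. The fixed points in $Y_0$ contribute $I(\cC_0)/\Omega$ to $I(\cC)$. Since $\mathcal W$ is $\GL(B)$-equivariant, their translates by $\pi$ contribute $\pi(I(\cC_0)/\Omega)$.
\end{proof}

\begin{lemma}\label{lem:toric}
With $\Lambda$ applied to each coefficient of a power series in $x$ and $y$,
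\[
I(\cC_0)=\Lambda\left(\frac{z^{m-d}\prod_{i=1}^dK(x_i,y_i)}{\prod_{i=1}^d(1-zx_i)\prod_{j=1}^m(1-zy_j)}\right).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a polytope integral.} For diagonal $M$, the nonzero coordinates of $\exp T$ are, up to sign, the monomials $t^F$, $\alpha_it^F$ and $\beta_jt^F$. Here $F\subseteq[d]$, $t^F=\prod_{k\in F}t_k$ and $i,j\notin F$. So $\cC_0$ is toric. Write $(\lambda,p,q)\in\RR^d\times\RR^d\times\RR^m$ for the exponents of $(t,\alpha,\beta)$, and put $s_i=p_i+q_i$ for $i\le d$. The exponent vectors are the matchings of a bipartite multigraph: the edge $\lambda_i$ joins a vertex $i$ to a leaf of its own, and the edges $p_i$ and $q_i$ join $i$ to one common vertex. Their convex hull is therefore
\[
Q=\Bigl\{(\lambda,p,q)\ge0\ :\ \lambda_i+s_i\le1\text{ for }i\le d,\quad \sum_{i\le d}s_i+\sum_{j>d}q_j\le1\Bigr\}.
\]
The monomials $1,t_i,\alpha_i,\beta_j$ give the standard simplex $Q'$. The polytope $\Pi$ of $\cC_0$ is the Cayley sum of $Q$ and $Q'$, and the monomial parametrization is birational. Put $\ell=\sum_i\lambda_i(x_i+y_i)+\sum_ip_ix_i+\sum_jq_jy_j$. The Duistermaat--Heckman formula for toric varieties reads $\int_{\cC_0}e^h=\int_\Pi e^\ell$. Comparing homogeneous parts and integrating over the cone on $\Pi$, we get for small real $x,y$
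\[
I(\cC_0)=\int_0^\infty\!\!\int_0^\infty e^{-a-b}\int_{aQ+bQ'}e^{\ell}\;d\lambda\,dp\,dq\;db\,da .
\]

\emph{Step 2: integrating over $b$.} Put $u_i=\min(s_i,(a-\lambda_i)_+)$ and $U=\sum_{i\le d}u_i+\sum_{j>d}q_j$. We claim that a point $(\lambda,p,q)\ge0$ lies in $aQ+bQ'$ if and only if
\[
b\ \ge\ b_0:=\sum_{i\le d}(\lambda_i+s_i-a)_++(U-a)_+ .
\]
In other words, $b_0$ is the least total amount by which the coordinates must be decreased to reach $aQ$. To attain $b_0$, decrease $\lambda_i+s_i$ by $(\lambda_i+s_i-a)_+$, taking from $s_i$ first. This turns $s_i$ into $u_i$. Then remove a further $(U-a)_+$ from $p$ and $q$. Conversely, suppose that we decrease to a point $(\lambda',p',q')\in aQ$. If $u_i>0$ then $\lambda_i+u_i=\min(a,\lambda_i+s_i)$. So in all cases
\[
\lambda_i'+s_i'\le\min(a,\lambda_i+s_i)-(u_i-s_i')_+ .
\]
The total decrease is thus at least $\sum_i(\lambda_i+s_i-a)_++\sum_i(u_i-s_i')_++\sum_{j>d}(q_j-q_j')$. This is at least $b_0$, because $\sum_is_i'+\sum_{j>d}q_j'\le a$. The claim follows, and the integral over $b$ equals $e^{-b_0}$.

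\emph{Step 3: separating the variables.} By the residue theorem,
\[
e^{-(U-a)_+}=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}u=1/2}\frac{e^{u(a-U)}}{u(1-u)}\,du .
\]
All integrals converge absolutely for small $x,y$, so Fubini's theorem gives
\begin{equation}\label{eq:contour}
I(\cC_0)=\int_0^\infty e^{-a}\,\frac1{2\pi\mathrm i}\int_{\operatorname{Re}u=1/2}\frac{e^{au}}{u(1-u)}\prod_{i\le d}\rho(x_i,y_i)\prod_{j>d}\frac1{u-y_j}\;du\,da .
\end{equation}
Here $\rho(x_i,y_i)$ is the integral over $\lambda_i,p_i,q_i$. To compute it we drop the index and put $v=x+y$. By continuity we may assume $x\neq\pm y$. Integrating over $p+q=s$ gives $\rho=(\rho_x-\rho_y)/(x-y)$, where for $\omega\in\{x,y\}$
\begin{align*}
\rho_\omega&=\int_0^\infty\!\!\int_0^\infty e^{-(\lambda+s-a)_+-u\min(s,(a-\lambda)_+)+\lambda v+s\omega}\,d\lambda\,ds\\
&=\frac{e^{av}}{(1-v)(1-\omega)}+\frac{e^{av}-e^{a(\omega-u)}}{(1-\omega)(u+v-\omega)}
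+\frac1v\left(\frac{e^{av}-e^{a(\omega-u)}}{u+v-\omega}-\frac{1-e^{a(\omega-u)}}{u-\omega}\right).
\end{align*}
The three terms come from the regions $\lambda\ge a$, $\ \lambda\le a\le\lambda+s$ and $\lambda+s\le a$. The coefficient of $e^{-au}$ in $\rho_\omega$ simplifies to
\[
\frac{(1-u)\,e^{a\omega}}{(1-\omega)(u-\omega)(u+v-\omega)} .
\]
Hence $\rho=R+e^{-au}R'$, where $R$ and $R'$ are rational in $u$, bounded at infinity, and have poles only at $\pm x,\pm y$. Moreover, $R'$ vanishes at $u=1$. The divided difference of the other terms is
\[
R=\frac{e^{av}}{(1-x)(1-y)}\left(\frac1{1-v}+\frac{1+u}{(u+x)(u+y)}\right)
+\frac1v\left(\frac{e^{av}}{(u+x)(u+y)}-\frac1{(u-x)(u-y)}\right).
\]
Using the identity $(u+x)(u+y)+(1+u)(1-v)=u(1+u)+(1-x)(1-y)$, we find
\[
R=\frac{K(x,y)}{(1-zx)(1-zy)}\qquad\text{for } z=1/u .
\]

\emph{Step 4: closing the contour.} Expand $\prod_i\rho(x_i,y_i)$ in \eqref{eq:contour}. In a term with at least one factor $e^{-au}R'$, the pole at $u=1$ cancels. The integrand is then holomorphic and $O(|u|^{-2})$ on $\operatorname{Re}u\ge1/2$, so the term contributes zero. We may thus replace each $\rho$ by $R$. Closing the contour to the left replaces the line by the circle $|u|=1/2$. On this circle the integrand, including the factor $e^{-a}$, is holomorphic in $x,y$ near $0$ and decays exponentially in $a$, uniformly. So we may expand in $x,y$ and integrate each coefficient. Finally,
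\[
\frac1{u-y_j}=\frac z{1-zy_j}\qquad\text{and}\qquad\frac1{2\pi\mathrm i}\oint_{|u|=1/2}\frac{e^{au}\,u^{-l}}{u(1-u)}\,du=\exp_l(a).
\]
Hence the two integrations in \eqref{eq:contour} act on $a^iz^l$ as $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
The set $\sigma$ is sum-free, so by Theorem~\ref{thm:all} the CC degree is the constant term of $I(\cC)$. We substitute Lemma~\ref{lem:toric} into Lemma~\ref{lem:ab}, noting that $\Omega=\Delta(x)\Delta(y)/\Delta(y_{d+1},\dots,y_m)$. The sum over $\pi$ is the Laplace expansion of the $m\times m$ matrix $\mathbf K$ whose $j$th column is
\[
\bigl(K(x_1,y_j),\ \dots,\ K(x_d,y_j),\ y_j^{m-d-1},\ \dots,\ y_j,\ 1\bigr)^\top .
\]
Thus
\[
I(\cC)=\Lambda\left(\frac{z^{m-d}}{\prod_i(1-zx_i)\prod_j(1-zy_j)}\cdot\frac{\det\mathbf K}{\Delta(x)\Delta(y)}\right).
\]
For power series $f_1,\dots,f_m$, the constant term of $\det(f_i(y_j))/\Delta(y)$ is the determinant of the coefficients $[y^{m-j}]f_i$. We apply this in $y$ and then in $x$. It shows that $\det\mathbf K/(\Delta(x)\Delta(y))$ has constant term $\det(K_{d-i,\,m-j})_{1\le i,j\le d}$. Reversing the order of both rows and columns, and using $m-d=n-2d$, gives the theorem.
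\end{proof}

\section{Numerical examples}\label{se:num}

We evaluate the formulas in small cases and compare them with the solution counts that were found by monodromy in \cite[Section~7]{Sv}.

\begin{example}[Spinor varieties]
For $n=5$ the Pfaffian is $5\exp_3\exp_7-10\exp_4\exp_6+6\exp_5^2$. The table lists the bidegrees for $n\le7$. The last six bidegrees equal $\deg V_\sigma$, because $\psi_\sigma$ vanishes on $V_\sigma$ only in codimension $6$.
\begin{center}
\begin{tabular}{clrr}
$n$ & $\delta_0,\dots,\delta_{N-6}$ & $\deg V_\sigma$ & $\CCdeg$\\ \hline
4 & 1 & 2 & 13\\
5 & 1, 2, 4, 8, 11 & 12 & 98\\
6 & 1, 3, 6, 12, 24, 48, 96, 164, 230, 272 & 286 & 2\,572\\
7 & 1, 3, 9, 27, 67, 145, 295, 591, 1182, 2364, & 33\,592 & 318\,118\\
  & 4728, 8952, 15132, 22256, 28496, 32318 & &
\end{tabular}
\end{center}
The last column agrees with all four values in \cite[Example~7.2]{Sv}.
\end{example}

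\begin{example}[Flag varieties]
Put $E_k=\exp_k(a-2z)$. The series \eqref{eq:K} is symmetric in $x$ and $y$, and its first coefficients are
\begin{align*}
K_{00}&=z^2E_1+1+z,\\
K_{01}&=z^2E_2+(1+z)(1+E_1),\\
K_{02}&=z^2\bigl(E_3-\tfrac23z^3\bigr)+(1+z)(1+E_1+E_2),\\
K_{11}&=z^2\bigl(2E_3+\tfrac23z^3\bigr)+(1+z)(1+2E_1+2E_2),\\
K_{12}&=3z^2E_4+(1+z)(1+2E_1+3E_2+3E_3).
\end{align*}
For $(d,n)=(2,4)$, the determinant $K_{00}K_{11}-K_{01}^2$ equals
\begin{multline*}
(1+2z+4z^2-7z^3-z^4+2z^5+2z^6-2z^7)+a\,(5z^2-3z^3-2z^4+4z^6-2z^7)\\
+a^2(2z^2-z^4-2z^5+2z^6)+\tfrac13a^3(z^2+z^3+z^4-2z^5)+\tfrac1{12}a^4z^4 .
\end{multline*}
Applying $\Lambda$ gives $-6+10+82-264+252=74$. For $(d,n)=(2,5)$ we obtain
\[
\Lambda\bigl(z\,(K_{01}K_{12}-K_{02}K_{11})\bigr)=713 .
\]
Both values agree with \cite[Example~7.1]{Sv}.
\end{example}

\end{document}
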